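\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\EX}{\operatorname{EX}}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}[1]{\overline K_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\par}
\title{A short proof of the exact Tur\'an theorem for the\\
Cartesian product of an odd cycle and a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chen, Lu, Sun, Wu and Yuan recently proved that every large extremal graph
for the Cartesian product of an odd cycle and a tree arises by joining an
independent set to an extremal graph for the decomposition family. We give a
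short proof of their theorem that needs neither the Erd\H{o}s--S\'os theorem
nor progressive induction. All trees are embedded greedily, and the only
extremal result used is the classical asymptotic structure theorem of
Erd\H{o}s and Simonovits.
\end{abstract}

\section{Introduction}

A graph is \emph{\(\mathcal H\)-free} if none of its subgraphs belongs to the
family \(\mathcal H\). The Tur\'an number \(\ex(n,\mathcal H)\) is the maximum
size of an \(\mathcal H\)-free graph of order \(n\), and \(\EX(n,\mathcal H)\)
is the set of graphs attaining it. For a single graph \(H\) we write
\(\ex(n,H)\) and \(\EX(n,H)\).

The Cartesian product \(H_1\square H_2\) is the graph on
\(V(H_1)\times V(H_2)\) in which two pairs are adjacent when they agree in one
coordinate and are adjacent in the other. Several products of bipartite graphs
have Tur\'an number \(\Theta(n^{3/2})\), including grids~\cite{Grid}, long even
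prisms~\cite{EvenPrism} and products of two nontrivial trees~\cite{Trees}.
When one factor is an odd cycle, exact results are available for large \(n\).
He, Li and Feng~\cite{HeLiFeng} solved the problem for
\(C_{2m+1}\square K_2\), and Chen, Lu, Sun, Wu and Yuan~\cite{Chen} solved it
for the product of \(C_{2m+1}\) with any tree.

The proof in~\cite{Chen} relies on the Erd\H{o}s--S\'os theorem, established
in 2026 by GPT-6 Astra (see~\cite{RiordanScott}), and on Simonovits's weak
stability lemma~\cite{Sim74} and progressive induction~\cite{Sim68}. It
analyzes graphs with and without a certain complete tripartite subgraph
separately, and the second case requires a long hierarchy of degree
thresholds. The purpose of this paper is to give a direct proof.

Fix an integer \(m\ge1\) and a tree \(T\) of order \(k\ge2\). Put
\(F=C_{2m+1}\square T\), and let \(\M\) be its decomposition family, whose
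definition is recalled in Section~2. We denote the join by \(\vee\) and the
edgeless graph of order \(b\) by \(\ind b\). Set
\[
 g(a)=\ex(a,\M),\qquad \Psi(n)=\max_{a+b=n}\{ab+g(a)\},
\]
where \(a,b\) are nonnegative integers and \(g(0)=0\). The family
\(\mathcal G(n)\) consists of the graphs \(J\vee\ind b\) for which \((a,b)\)
attains this maximum and \(J\in\EX(a,\M)\).

\begin{theorem}[Chen, Lu, Sun, Wu and Yuan~\cite{Chen}]\label{thm:main}
If \(n\) is large enough, then \(\ex(n,F)=\Psi(n)\) and
\(\EX(n,F)=\mathcal G(n)\).
\end{theorem}

We first observe that all members of \(\M\) are connected. Hence \(g(a)/a\)
has a limit \(\gamma\), and we never need to compute it in advance. Next, one
averaging argument splits an extremal graph into sets \(X,Y\) that are almost
completely joined, with \(X\) spanning \(\gamma|X|-o(n)\) edges. If \(Y\) is
independent, we are done. Otherwise, a greedy embedding yields \(k-1\) vertices
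with linearly many common neighbors in \(X\), and a single edge count
determines the graph.

Several ingredients are adapted from~\cite{Chen}, and all are proved here.
Lemma~\ref{lem:embed} is a coloring version of Lemma~3.1 of that paper, and
Lemma~\ref{lem:conn} sharpens a parity argument from its Lemma~2.1. The random
choice of edges, the idea of placing a centroid of \(T\) on an edge of the
sparse side, and the final count come from its Lemmas~3.4, 3.5 and~3.3,
respectively. For \(k=2\), such a count already appears in~\cite{HeLiFeng}.
The main savings come from Step~3 of Lemma~\ref{lem:split} and from
Lemma~\ref{lem:grow}. The former uses the device of passing to a link, familiar
from work on sunflowers~\cite{ALWZ}. The latter hangs subtrees from vertices of
large degree, as is usual for tree embeddings under minimum and maximum degree
conditions~\cite{BPS}.

\section{Preliminaries and notation}

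We write \(v(G)\) and \(e(G)\) for the order and size of a graph \(G\), and
\(N(v)\) for the neighborhood of a vertex. For disjoint \(A,B\subseteq V(G)\),
let \(e(A)=e(G[A])\), and let \(e(A,B)\) and \(\overline e(A,B)\) count the
adjacent and the nonadjacent pairs in \(A\times B\). We say that \(A\) is
\emph{complete to} \(B\) if \(\overline e(A,B)=0\). Every vertex counts as a
common neighbor of the empty set. Trees will be embedded by the following
greedy fact: a graph of minimum degree at least \(d\) contains every forest on
at most \(d+1\) vertices, and the image of one vertex may be prescribed.

Put \(f=v(F)\). The copy of \(C_{2m+1}\) in \(F\) belonging to \(x\in V(T)\) is
the \emph{layer} \(L_x\). Edges between layers are \emph{rungs}, and the
product of a cycle edge and a tree edge is a \emph{square}. Adding proper
colorings of the two factors modulo \(3\) shows that \(\chi(F)=3\), so
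\(F\subseteq K_{f,f,f}\). Since \(F\) has \(k\) disjoint odd cycles, every graph
\(K_{k-1}\vee K_{a,b}\) is \(F\)-free.

Call a graph \(M\) \emph{feasible} if \(F\subseteq(M\cup\ind f)\vee\ind f\).
This means that \(M\) contains the graph formed by the edges of \(F-I\), for
some independent set \(I\). Simonovits's \emph{decomposition
family}~\cite{Sim83} \(\M\) is the set of feasible graphs that are minimal
under taking subgraphs. Each member of \(\M\) is thus formed by the edges of
some \(F-I\), and has at most \(f\) vertices. It follows that
\begin{equation}\label{eq:join}
 J\text{ is \(\M\)-free}\ \Longrightarrow\ J\vee\ind b\text{ is \(F\)-free},
 \qquad\text{and conversely if }v(J),b\ge2f.
\end{equation}
In particular, the members of \(\mathcal G(n)\) are \(F\)-free and
\(\ex(n,F)\ge\Psi(n)\).

\begin{lemma}\label{lem:conn}
Every member of \(\M\) is connected. Moreover, \(g(a)/a\) tends to
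\(\gamma:=\sup_{a\ge1}g(a)/a\), and \(\gamma\ge k-1\).
\end{lemma}
\begin{proof}
Let \(M\in\M\) be formed by the edges of \(F-I\), and root \(T\) at a vertex
\(r\). As \(I\) is independent, an even number of edges of \(L_r\) meet \(I\).
So \(L_r\) has an odd number of edges in \(M\), and hence in some component
\(M'\) of \(M\). The edges that a square has in \(M\) are all four, two adjacent
ones, or none. Therefore every square has an even number of edges in \(M'\).

We color \(V(F)\) with two colors by the rule that an edge is monochromatic
exactly when it lies in \(M'\). The rule can be met on \(L_r\), which has an
even number of edges outside \(M'\). Extend the coloring along the rungs, away
from the root, by the same rule. A square always has an even number of
monochromatic edges, so if three of its edges obey the rule, then so does the
fourth. Hence the rule holds in every layer. Being connected, \(M'\) lies in one
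color class. The other class is independent, and deleting it leaves just the
edges of \(M'\). Thus \(M'\) is feasible, and \(M=M'\).

Disjoint unions of \(\M\)-free graphs are therefore \(\M\)-free. So
\(g(a+b)\ge g(a)+g(b)\), and Fekete's lemma gives the limit. Finally,
\(K_{k-1}\vee\ind a\) is \(\M\)-free by \eqref{eq:join}, so \(\gamma\ge k-1\).
\end{proof}

\begin{lemma}\label{lem:tree}
Let \(0\le j\le k-2\). There are a subtree \(S\) of \(T\) of order \(j\) (empty
if \(j=0\)) and a set \(S'\) of at most one vertex, outside \(S\) and with no
neighbor in \(S\), such that all components of \(T-S-S'\) have order at most
\((k-j)/2\).
\end{lemma}
\begin{proof}
Let \(z\) be a centroid of \(T\), that is, a vertex whose deletion leaves
components of order at most \(k/2\). For \(j=0\), take \(S'=\{z\}\).

Suppose that \(S_i\) is a subtree of order \(i<k\) and that all components of
\(T-S_i\) have order at most \((k-i+1)/2\). This holds for \(S_1=\{z\}\).
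Deleting any vertex of a largest component of \(T-S_i\) leaves components of
order at most \((k-i)/2\), because each other component has at most half of the
\(k-i\) vertices. We therefore obtain \(S_{i+1}\) by adding to \(S_i\) its unique
neighbor in a largest component. For \(j\ge1\), take \(S=S_j\). If a largest
component of \(T-S\) has at least two vertices, let \(S'\) consist of one of them
that has no neighbor in \(S\). Otherwise take \(S'=\varnothing\), which suffices
as \(k-j\ge2\).
\end{proof}

The next result is the three-chromatic case of the asymptotic structure
theorem; see also~\cite[Section~2]{Survey}.

\begin{theorem}[Erd\H{o}s~\cite{Erd67,Erd68}, Simonovits~\cite{Sim68}]\label{thm:ES}
Let \(H\) be a fixed graph with \(\chi(H)=3\), and let \(G\in\EX(n,H)\). Then
\(G\) has minimum degree \(n/2+o(n)\), and \(V(G)\) has a partition into sets
\(V_1,V_2\) of sizes \(\lfloor n/2\rfloor,\lceil n/2\rceil\) with
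\(e(V_1)+e(V_2)+\overline e(V_1,V_2)=o(n^2)\).
\end{theorem}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

\subsection{Embedding layer edges}

Let \(X,Y\) be disjoint vertex sets of a graph \(G\), called the \emph{sides}.
A \emph{frame} in \((X,Y)\) is a family of disjoint edges \(e_x\), \(x\in V(T)\),
each inside one side, with the following property. For every \(xy\in E(T)\), the
edges \(e_x,e_y\) are joined by an edge of \(G\) if they lie on the same side,
and by two disjoint edges of \(G\) if they lie on different sides.

\begin{lemma}\label{lem:embed}
Let \(D\) be the vertex set of a frame in \((X,Y)\). Let \(X^*,Y^*\) be disjoint
\(f\)-sets outside \(D\) such that \(X^*\) is complete to \(Y^*\cup(D\cap Y)\)
and \(Y^*\) is complete to \(D\cap X\). Then \(F\subseteq G\).
\end{lemma}
\begin{proof}
Root \(T\). Working away from the root, we color each layer \(L_x\) with the
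colors \(X\) and \(Y\) so that it has exactly one monochromatic edge, whose color
is the side of \(e_x\), and we map this edge onto \(e_x\). At the root this is
possible because the cycle is odd. Let \(y\) be a child of \(x\).

If \(e_x,e_y\) lie on different sides, give each \((i,y)\) the color opposite to
that of \((i,x)\). No rung between the two layers is monochromatic, and exactly
two rungs join their monochromatic edges. Map the monochromatic edge of \(L_y\)
onto \(e_y\) so that these two rungs go to edges of \(G\).

If \(e_x,e_y\) lie on the same side, take an edge \(pq\) with \(p\in e_x\) and
\(q\in e_y\), and let \((i,x)\) be the vertex mapped to \(p\). Color \(L_y\)
opposite to \(L_x\), except that \((i,y)\) receives the color of \((i,x)\). The two
cycle edges at \(i\) exchange roles, so \(L_y\) has one monochromatic edge, which
contains \((i,y)\) and has the right color. Map it onto \(e_y\), sending \((i,y)\)
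to \(q\). The rung at \(i\) goes to \(pq\). It is the only monochromatic rung
between the two layers, and the only rung joining their monochromatic edges.

All edges between mapped vertices are now preserved, and they include all
monochromatic edges. Map the remaining vertices injectively into \(X^*\) or
\(Y^*\) according to their colors. Each remaining edge has ends of different
colors, at least one of which goes to \(X^*\cup Y^*\), so it is preserved too.
\end{proof}

For a forest \(P\), let \(P^\circ\) be obtained by attaching a new pendant edge
at every vertex. The new edges of \(T^\circ\) form a frame with \(Y=\varnothing\),
so \(T^\circ\) is feasible by Lemma~\ref{lem:embed}. By the greedy fact, every
\(\M\)-free graph is therefore \((2k-2)\)-degenerate. In particular, \(\gamma\) is
finite.

From now on, \(n\) is large, \(G\in\EX(n,F)\), and \(V_1,V_2\) are given by
Theorem~\ref{thm:ES}. Asymptotic estimates are uniform over \(G\) and over the
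vertices and sets concerned. Since \(\overline e(V_1,V_2)=o(n^2)\), we have the
following.
\begin{itemize}
\item[\((*)\)] If \(U_1\subseteq V_1\) and \(U_2\subseteq V_2\) have size
\(\Omega(n)\), then \(\Omega(n^{2f})\) copies of \(K_{f,f}\) in \(G\) have one part
in \(U_1\) and the other in \(U_2\).
\end{itemize}
Call a pair \((X,Y)\) of disjoint vertex sets \emph{clean} if it contains no
frame and both \(G[X]\) and \(G[Y]\) are \(\M\)-free. In that case, every subset
\(W\) of \(X\) or of \(Y\) satisfies \(e(W)\le\gamma|W|\).

\begin{lemma}\label{lem:clean}
Let \(X,Y\subseteq V(G)\) be disjoint. Suppose that any set of at most \(f\)
vertices of \(X\) has \(\Omega(n)\) common neighbors in \(V_2\), and that any set
of at most \(f\) vertices of \(Y\) has \(\Omega(n)\) common neighbors in \(V_1\).
Then \((X,Y)\) is clean.
\end{lemma}
\begin{proof}
Suppose that \(D\) is the vertex set of a frame, or of a member of \(\M\) in
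\(G[X]\) or \(G[Y]\). Then \(|D|\le f\). Apply \((*)\) to the common neighbors of
\(D\cap Y\) in \(V_1\setminus D\) and those of \(D\cap X\) in \(V_2\setminus D\).
This gives sets \(X^*,Y^*\) as in Lemma~\ref{lem:embed}. By that lemma or by
feasibility, \(F\subseteq G\), a contradiction.
\end{proof}

\subsection{Finding an approximate join}

\begin{lemma}\label{lem:split}
Fix \(\eps>0\). For large \(n\), there is a clean partition \((X,Y)\) of \(V(G)\)
such that \(|X|,|Y|\ge n/3\), \(e(X)\ge g(|X|)-3\eps n\), and each vertex of
\(Y\) has at most \(3\eps n\) nonneighbors in \(X\).
\end{lemma}
\begin{proof}
We may assume that \(\eps\) is small in terms of \(F\). In this proof, implicit
constants may depend on \(\eps\) and on the parameter \(\delta\) below.

\step{Step 1. Set aside a bounded number of vertices.}
Fix \(0<\delta\le\delta_0:=1/(12f)\). Let \(A\) be the set of vertices with fewer
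than \(\delta n\) neighbors in \(V_1\), let \(B\) be the set of those with fewer
than \(\delta n\) neighbors in \(V_2\), and let \(R\) consist of all other
vertices. By the minimum degree, \(A\) and \(B\) are disjoint. As
\(e(V_1)+e(V_2)=o(n^2)\), they differ from \(V_1\) and \(V_2\), respectively, in
\(o(n)\) vertices. By the minimum degree again, each vertex of \(A\) or \(B\) has
at most \(2\delta n\) neighbors in its own set and at most \(2\delta n\)
nonneighbors in the other. Thus \((A,B)\) is clean by Lemma~\ref{lem:clean}.

By \((*)\), each vertex of \(R\) is a common neighbor of \(\Omega(n^{2f})\) copies
of \(K_{f,f}\). There are at most \(n^{2f}\) copies, and none has \(f\) common
neighbors, since \(F\subseteq K_{f,f,f}\). Hence \(|R|=O(1)\). From
\(e(G)\ge|A||B|\) we get
\[
 \overline e(A,B)\le e(A)+e(B)+|R|n\le(\gamma+|R|)n.
\]
Decreasing \(\delta\) only shrinks \(A\) and \(B\). So the bound for \(\delta_0\)
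gives \(\overline e(A,B)\le Cn\) for every \(\delta\), where \(C\) depends only on
\(F\). We now take \(\delta=\eps^3\).

\step{Step 2. One side is sparse.}
Suppose that \(e(A),e(B)>\eps n\). By degeneracy, we can orient the edges inside
\(A\) and \(B\) so that all outdegrees are below \(2k\). Choose edges \(e_x\)
independently and uniformly, from \(G[A]\) for \(x\) in one bipartition class of
\(T\), and from \(G[B]\) for \(x\) in the other. A given vertex is the tail of
\(e_x\) with probability at most \(2k/(\eps n)\), and belongs to \(e_x\) with
probability at most \(2\delta n/(\eps n)=2\eps^2\). Thus two of the chosen edges
meet with probability at most \(4\eps^2\). For adjacent \(x,y\in V(T)\), the tail
of \(e_x\) is nonadjacent to the head of \(e_y\) with probability at most
\[
 Cn\cdot\frac{2k}{\eps n}\cdot2\eps^2=4Ck\eps.
\]
Since \(\eps\) is small, some choice avoids all these events, for both orders of
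each pair \(x,y\). This choice is a frame in \((A,B)\), a contradiction. By
symmetry, we may assume that \(e(B)\le\eps n\).

\step{Step 3. Distribute the remaining vertices.}
Let \(\mu\) be the average number of nonneighbors in \(A\cup R\) of a vertex of
\(B\). By Step~1, \(\mu=O(1)\). Let \(B^*\) consist of the vertices of \(B\) with at
most \(\mu+\eps\) such nonneighbors. Markov's inequality gives
\(|B^*|\ge\eps|B|/(\mu+\eps)=\Omega(n)\).

Start with \(Q=\varnothing\). While some \(w\in(A\cup R)\setminus Q\) has more than
\(|B^*|/(2f)\) nonneighbors in \(B^*\), add \(w\) to \(Q\) and replace \(B^*\) by
\(B^*\setminus N(w)\). The set \(B^*\) stays nonempty and has no edge to \(Q\), so
\(|Q|\le\mu+\eps\). Hence the process stops after \(O(1)\) steps, and we still have
\(|B^*|=\Omega(n)\). Put
\[
 X=(A\cup R)\setminus Q,\qquad Y=B\cup Q.
\]
These sets differ from \(V_1,V_2\) in \(o(n)\) vertices. Any set of at most \(f\)
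vertices of \(X\) has at least \(|B^*|/2\) common neighbors in \(B^*\), all but
\(o(n)\) of them in \(V_2\). So \(G[X]\) is \(\M\)-free, by Lemma~\ref{lem:clean}
applied to \((X,\varnothing)\).

Since \(e(B,X\cup Q)=|B|(|X|+|Q|-\mu)\le|B||X|+\eps n\) and \(e(B)\le\eps n\),
\[
 |X||Y|+g(|X|)\le e(G)\le|X||Y|+e(X)-\overline e(X,Q)+2\eps n+|Q|^2.
\]
Therefore \(\bigl(g(|X|)-e(X)\bigr)+\overline e(X,Q)\le3\eps n\), and both terms
are nonnegative. This proves the required bounds for \(e(X)\) and for the vertices
of \(Q\). A vertex of \(B\) has at most \(2\delta n+|R|\le3\eps n\) nonneighbors in
\(X\). As \(\eps\) is small, Lemma~\ref{lem:clean} now applies to \((X,Y)\).
\end{proof}

Letting \(\eps\) tend to zero slowly enough and using Lemma~\ref{lem:conn}, we fix
a clean partition \((X,Y)\) with \(|X|,|Y|\ge n/3\) such that
\begin{equation}\label{eq:approx}
 e(X)=\gamma|X|-o(n),\qquad |X\setminus N(y)|=o(n)\quad(y\in Y).
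\end{equation}
All implicit constants below depend only on \(F\). The graph \(G[X]\vee\ind{|Y|}\)
is \(F\)-free by \eqref{eq:join}, so the extremality of \(G\) gives
\begin{equation}\label{eq:missing}
 \overline e(X,Y)\le e(Y).
\end{equation}
Let \(Y^+\) be the set of nonisolated vertices of \(G[Y]\).

\subsection{Growing a set with many common neighbors}

\begin{lemma}\label{lem:grow}
If \(Y^+\ne\varnothing\), then some \(K\subseteq X\) with \(|K|\ge\gamma\) has
\(\Omega(n)\) common neighbors in \(X\).
\end{lemma}
\begin{proof}
By \eqref{eq:missing}, \(\overline e(X,Y^+)\le\gamma|Y^+|\). So \(G[Y]\) has an edge
\(uv\) with \(|X\setminus N(v)|\le\gamma\). Obtain \(H\) from \(G[X]\) by deleting the
edges with both ends outside \(N(u)\). Every edge of \(H\) inside \(N(v)\) is joined
to \(uv\) by two disjoint edges. At most \(\gamma|X\setminus N(u)|=o(n)\) edges were
deleted. Hence, by \eqref{eq:approx}, the number of edges of \(H\) meeting a set
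\(W\subseteq X\) is at least
\begin{equation}\label{eq:meet}
 e(H)-\gamma|X\setminus W|=\gamma|W|-o(n).
\end{equation}

Let \(0\le j\le k-2\), and suppose that a \(j\)-set \(K\subseteq X\) has a set \(U\)
of \(\Omega(n)\) common neighbors in \(X\). We show that some subset of \(X\) of size
at least
\[
 \theta:=\gamma-(k-2-j)\ge j+1
\]
also has \(\Omega(n)\) common neighbors in \(X\). Starting from \(K=\varnothing\), the
lemma then follows by induction, because \(\theta=\gamma\) when \(j=k-2\).

Take \(S,S'\) from Lemma~\ref{lem:tree} and try to build a frame. Assign \(uv\) to
the vertex of \(S'\), if there is one. Assign \(j\) disjoint edges between \(K\) and
\(U\) to the vertices of \(S\); any two of these edges are joined. Now treat the
components \(P\) of \(T-S-S'\) in turn. At most one edge of \(T\) joins \(P\) to
\(S\). Root \(P\) at the end of this edge, or arbitrarily if there is none. Let \(Z\)
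consist of \(X\setminus N(v)\) and the vertices of \(X\) used so far. Look for a copy
of \(P^\circ\) in \(H-Z\) with its root in \(U\), and assign its new pendant edges to
the corresponding vertices of \(P\).

Each root found in this way is adjacent to all of \(K\), and each edge assigned to
a vertex of \(P\) is joined to \(uv\) by two disjoint edges. Success for every \(P\)
would therefore give a frame. So the search fails for some \(P\) and some \(Z\) with
\(|Z|\le\gamma+2k\).

Repeatedly delete from \(H-Z\) a vertex of current degree at most \(k-2-j\), for as
long as possible, and let \(W\) be the set of deleted vertices. In the remaining
graph all degrees are at least \(k-1-j\), while \(v(P^\circ)\le k-j\). By the greedy
fact, no vertex of \(U\) remains. Thus \(|W|\ge|U|-|Z|=\Omega(n)\). At most
\((k-2-j)|W|\) edges of \(H-Z\) meet \(W\), so \eqref{eq:meet} gives
\[
 e(W,Z)\ge\theta|W|-o(n).
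\]
A vertex with fewer than \(\theta\) neighbors in \(Z\) has at most
\(\lceil\theta\rceil-1<\theta\), and no vertex has more than \(|Z|=O(1)\). It follows
that \(\Omega(n)\) vertices of \(W\) have at least \(\theta\) neighbors in \(Z\). By the
pigeonhole principle, \(\Omega(n)\) of them have the same neighborhood in \(Z\), and
this neighborhood is the required set.
\end{proof}

\subsection{The exact structure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that \(G=J\vee\ind b\) with \(v(J),b\ge2f\). Indeed, \(J\) is then
\(\M\)-free by \eqref{eq:join}, and with \(a=v(J)\) we have
\[
 \Psi(n)\le e(G)=ab+e(J)\le ab+g(a)\le\Psi(n).
\]
So \(\ex(n,F)=\Psi(n)\) and \(G\in\mathcal G(n)\). Conversely, every member of
\(\mathcal G(n)\) is \(F\)-free with \(\Psi(n)\) edges, and is therefore extremal.

If \(Y^+=\varnothing\), then \(G=G[X]\vee\ind{|Y|}\) by \eqref{eq:missing}. Assume that
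\(Y^+\ne\varnothing\). Take \(K\) from Lemma~\ref{lem:grow}, and let \(U\) be its set of
common neighbors in \(X\). Any \(k\) disjoint edges between \(K\) and \(U\) would form a
frame, so \(|K|\le k-1\). Together with \(|K|\ge\gamma\ge k-1\), this gives
\(|K|=\gamma=k-1\). Put \(X'=X\setminus K\), and let \(X^+\) be the set of nonisolated
vertices of \(G[X']\).

There is no edge between \(K\) and \(X^+\cup Y^+\). For suppose that \(w\in K\) is
adjacent to \(p\), where \(pq\) is an edge of \(G[X']\) or \(G[Y]\). Assign \(pq\) to a
leaf of \(T\). To the other vertices of \(T\), assign \(k-1\) disjoint edges between
\(K\) and \(U\setminus\{p,q\}\), giving the neighbor of the leaf an edge \(ww'\). If
\(q\in Y\), choose \(w'\) adjacent to \(q\), as \eqref{eq:approx} allows. The result is a
frame, a contradiction.

Compare \(G\) with the \(F\)-free graph \(G_0=K_{k-1}\vee K_{|X'|,|Y|}\) whose clique is
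\(K\) and whose independent sets are \(X'\) and \(Y\). The graph \(G\) lacks the
\((k-1)(|X^+|+|Y^+|)\) edges of \(G_0\) between \(K\) and \(X^+\cup Y^+\). Its only edges
outside \(G_0\) lie inside \(X^+\) or \(Y^+\), and
\[
 e(X^+)\le(k-1)|X^+|,\qquad e(Y^+)\le(k-1)|Y^+|.
\]
Since \(e(G)\ge e(G_0)\), both inequalities are equalities, and \(G\) contains all the
other edges of \(G_0\).

Suppose that \(X^+\ne\varnothing\). A \((k-1)\)-degenerate graph of order \(s\ge1\) has
fewer than \((k-1)s\) edges, so both \(G[X^+]\) and \(G[Y^+]\) have subgraphs of minimum
degree at least \(k\). Split \(V(T)\) into two sets of size at most \((k+1)/2\), inducing
forests \(P_1\) and \(P_2\). The greedy fact embeds \(P_1^\circ\) in \(G[X^+]\) and
\(P_2^\circ\) in \(G[Y^+]\). As \(X^+\) is complete to \(Y^+\), the new pendant edges form
a frame, a contradiction. Hence \(X^+=\varnothing\). So \(X'\) is independent and
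complete to \(K\cup Y\), that is, \(G=G[K\cup Y]\vee\ind{|X'|}\).
\end{proof}

The Erd\H{o}s--S\'os theorem becomes relevant only when one wants to evaluate
\(\Psi(n)\). Applied to \(T^\circ\), it shows that \(\gamma=k-1\) always holds, as
in~\cite{Chen}, and hence that \(\Psi(n)=n^2/4+(k-1)n/2+O(1)\).

\section*{Declaration of generative AI}

The proofs and the text of this paper were produced by an AI model. They have not
been refereed or formally verified.

\end{document}
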